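# Robustness of Nonlinear Predictor Feedback to Delay Perturbations of Arbitrary Rate: Global Stability and an Exact Condition for a Positive Delay Margin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constant-delay predictor feedback for nonlinear plants is known to preserve local stability under small, slowly varying delay perturbations, provided the delay-free loop is exponentially stable. We remove the restriction on the rate, the locality, and the exponential stability hypothesis. For every forward complete plant and every globally stabilizing feedback, global asymptotic stability survives all measurable perturbations bounded by a positive definite function of the plant and actuator states. The bound can be taken positive at the origin under a condition on the delay-free loop that is weaker than exponential stability. Stability is then semi-global in the amplitude of the perturbation. For analytic single-input systems with stabilizable linearization, this condition is also necessary, outside a discrete set of nominal delays, even if only slowly varying perturbations are allowed. Three examples mark the limits of these results. One shows that no bound depending on the plant state alone gives global stability in general.

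## 1 Introduction

Predictor feedback compensates a known constant input delay of any length for forward complete nonlinear plants [2]. In networked implementations the true delay fluctuates around its nominal value. It may jump, reorder the inputs, or depend on the state. One would like to know which stabilizing feedbacks tolerate such fluctuations, and from which initial conditions.

The closest earlier result is Theorem 1 of Bekiaris-Liberis and Krstic [1]. It gives local asymptotic stability when the delay-free loop is locally exponentially stable and the perturbation, its time derivative and its gradient are small near the origin. For linear plants, Karafyllis and Krstic [3] removed the restriction on the rate; see also [4], and [5] for delays with jumps. Uncertain delays in nonlinear predictor feedback are also studied in [6], [7]. For loops without a predictor, Teel [8] obtained semi-global practical robustness to small delays, and Aleksandrov and Zhabko [9] treated homogeneous systems that are not exponentially stable. We know of no earlier global theorem for rapidly varying perturbations of a general nonlinear predictor feedback, and of no necessary and sufficient condition for its robustness.

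We first prove local robustness with no restriction on the rate and without exponential stability. We then prove global robustness under the hypotheses of the nominal design alone (Section 2). For analytic systems, we show that a positive delay margin is equivalent to robust stability of one ordinary differential equation (Section 3). The examples show that the qualifications in the global theorem, and the stabilizability hypothesis in the equivalence, cannot be dropped (Section 4).

The differential equation for the predictor and the use of exponentially weighted suprema follow the linear analysis in [3]. Margins that depend on the size of the state go back to Sontag and Wang [10]. We also use Yoshizawa's converse Lyapunov construction [12] and the Noetherian argument of analytic observability theory [13].

*Notation.* The classes $\mathcal K$, $\mathcal K_\infty$ and $\mathcal{KL}$ are the usual ones. $\operatorname{Var}_I U$ is the total variation of $U$ on $I$, and $L_F$ is the Lie derivative along $F$. The letter $C$ denotes constants that may change from line to line and do not depend on the solution or the perturbation. Differential inequalities hold almost everywhere. A system with a disturbance $|d|\le\eta$ is *robustly locally asymptotically stable* (RLAS) if there are $r>0$ and $\beta\in\mathcal{KL}$ such that $|x(t)|\le\beta(|x(s)|,t-s)$ whenever $t\ge s\ge0$, $|x(s)|\le r$ and $d$ is measurable.

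## 2 Robustness to delay perturbations of arbitrary rate for nonlinear systems

Let $D>0$ be the nominal delay. The closed-loop system is

$$\dot X(t)=f\big(X(t),U(t-D-\delta(t))\big),\tag{1}$$

$$U(t)=\kappa(t+D,P(t)),\qquad P(t)=\psi(t,t-D,X(t)),\tag{2}$$

where $\psi(\cdot,s,x)$ solves $dp/d\theta=f(p,U(\theta))$, $p(s)=x$. This is the controller of [1].

Throughout, $f:\mathbb R^n\times\mathbb R^m\to\mathbb R^n$ is locally Lipschitz, $f(0,0)=0$, and $\kappa(t,0)=0$. For each $a>0$ there is $L$ such that

$$|\kappa(t,x)-\kappa(s,y)|\le L\big(|x-y|+|x|\,|t-s|\big),\qquad |x|,|y|\le a.\tag{3}$$

The hypotheses of [1] imply these conditions. The delay-free loop is

$$\dot x=F(t,x):=f(x,\kappa(t,x)).\tag{4}$$

The perturbation $\delta$ is any measurable function with $|\delta|\le D/4$. This covers state-dependent perturbations: every solution with $\delta=\Delta(t,X(t))$ solves (1) for the resulting signal, so no uniqueness is needed.

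The initial data are $X(0)$ and a bounded Borel input on $[-2D,0)$, which may jump at $0$. We measure the state by

$$S(t)=|X(t)|+\sup_{[t-2D,t]}|U|,\qquad \Omega(t)=S(t)+\operatorname{Var}_{[t-2D,t]}U .$$

All estimates are uniform in the initial time, which we take to be $0$.

**Assumption 1.** The plant $\dot x=f(x,u)$ is forward complete.

**Assumption 2.** System (4) is uniformly globally asymptotically stable.

These are the hypotheses of the nominal design. To state the last one, call a Lipschitz function $H\ge0$, defined near the origin with $H(0)=0$, a *gauge* if for some $L$

$$\Big|\frac{d}{dt}\kappa(t,x(t))\Big|+\Big|\frac{d}{dt}H(x(t))\Big|\le L\,H(x(t))\tag{5}$$

along the solutions of (4) near the origin. The function $|x|$ is always a gauge. If $\kappa$ is time-invariant, so is $|F(x)|$.

**Assumption 3.** For some gauge $H$ and some $\eta>0$, the following system is RLAS:

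$$\dot x=f\big(x,\kappa(t,x)+H(x)d\big),\qquad |d|\le\eta.\tag{6}$$

This condition does not involve $D$, and it does not require exponential stability. For instance, if $n=1$, $\kappa$ is time-invariant and $H=|F|$, then (6) is a time reparametrization of (4) for small $\eta$. In that case asymptotic stability suffices.

**Theorem 1.** *Let Assumption 3 hold and let $D>0$.*

*(i) There are $\varepsilon,r>0$ and $\beta\in\mathcal{KL}$ such that, if $|\delta(t)|\le\varepsilon$ and $S(0)\le r$, then the solution exists for all $t\ge0$ and*

$$S(t)\le\beta(S(0),t).\tag{7}$$

*(ii) For any $\mu\in\mathcal K$, the same holds with a smaller $r$ if $|\delta(t)|\le\varepsilon/2+\mu(|X(t)|)$.*

*(iii) If (4) is uniformly locally exponentially stable with rate $\lambda^*$, then Assumption 3 holds automatically. For each $\lambda\in(0,\lambda^*)$ one can then choose $\varepsilon$ and $r$ so that $\beta(s,t)=Cse^{-\lambda t}$.*

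When the conclusion of (i) holds, we say that the loop has a *positive delay margin*.

Compared with [1, Theorem 1], no derivative of $\delta$ or of the initial input is restricted, and forward completeness is not needed. The proof also gives $|\dot U|\le CS$. The functional in [1] includes $\ddot U$ as well, which need not exist here and is not estimated.

**Theorem 2.** *Let Assumptions 1 and 2 hold and let $D>0$.*

*(i) There are $\beta\in\mathcal{KL}$ and a continuous function $\rho$, positive on $(0,\infty)$, such that every solution with $\Omega(0)<\infty$ and*

$$|\delta(t)|\le\rho(\Omega(t))\tag{8}$$

*exists for all $t\ge0$ and satisfies*

$$\Omega(t)\le\beta(\Omega(0),t).\tag{9}$$

*(ii) If Assumption 3 also holds, $\rho$ can be taken positive and nonincreasing on $[0,\infty)$. Then, for every $R>0$, estimate (9) holds whenever $\Omega(0)\le R$ and $|\delta(t)|\le\rho(\beta(R,0)+1)$.*

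The proofs use two error signals,

$$v(t)=U(t-D-\delta(t))-U(t-D),\qquad w(t)=U(t-D-\delta(t))-\kappa(t,X(t)).$$

The first perturbs the predictor. The second perturbs the plant, since $\dot X=f(X,\kappa(t,X)+w)$.

**Lemma 1.** *Under Assumption 1, system (1), (2) has a unique maximal solution on an interval $[0,T_{\max})$. There $X$, $P$ and $U$ are locally Lipschitz, and $T_{\max}=\infty$ if $S$ is bounded. There is a nondecreasing $\Lambda\ge1$ such that, with $q(t)=\Lambda(S(t))|v(t)|$,*

$$|P(t)|\le\Lambda(S(t))S(t),\qquad |\dot P(t)-F(t+D,P(t))|\le q(t),\tag{10}$$

$$|X(t)-P(t-D)|\le\int_{t-D}^{t}q(s)\,ds\qquad(t\ge D).\tag{11}$$

*Without Assumption 1, the same holds as long as $S$ stays below a fixed positive constant.*

**Proof.** See Appendix A.

In particular, $S$ and $\Omega$ satisfy a local Lipschitz bound from above in forward time. They have no upward jumps, which justifies the continuation arguments below.

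**Lemma 2.** *Let $G(t,x,d)$ be continuous and vanish at $x=0$. Let it be Lipschitz in $(t,x)$ for bounded $x$, uniformly in $t$ and $|d|\le\eta$. If $\dot x=G(t,x,d)$ is RLAS, then near the origin there is a function $V(t,x)$, Lipschitz in $(t,x)$, and there is $\alpha_1\in\mathcal K_\infty$, such that $V(t,0)=0$, $V(t,x)\ge\alpha_1(|x|)$, and*

$$\dot V\le-V+C|\xi|\quad\text{along}\quad\dot x=G(t,x,d)+\xi.\tag{12}$$

*If the stability is global, $V$ is defined globally, with constants depending only on a bound for $|x|$. If it is exponential with rate $\lambda^*$, then for each $\lambda\in(0,\lambda^*)$ one can have $|x|\le V\le C|x|$ and $\dot V\le-\lambda V+C|\xi|$.*

**Proof.** See Appendix B.

The next lemma reduces the delay system to (6), up to a decaying transient.

**Lemma 3.** *Let $H$ be a gauge. For every sufficiently large $\gamma$ there are $r_0,\varepsilon_0,C>0$ such that, if $|\delta|\le\varepsilon\le\varepsilon_0$ and $S\le r_0$ on $[0,t]$, then*

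$$|w(t)|\le C\varepsilon H(X(t))+Ce^{-\gamma t}S(0),\tag{13}$$

$$|U(t)|\le C|X(t)|+Ce^{-\gamma t}S(0).\tag{14}$$

**Proof.** See Appendix C.

For large states $v$ need not be small pointwise, because $U$ may be steep or discontinuous. We show that it is small in the mean, with any prescribed weight.

**Lemma 4.** *Let $\Lambda_1\ge1$ and $\sigma$ be nondecreasing, with $\sigma>0$ on $(0,\infty)$. There is a continuous $\rho$, positive on $(0,\infty)$, such that (8) implies*

$$\int_I\Lambda_1(\Omega(t))|v(t)|\,dt\le\sigma\big(\sup\nolimits_I\Omega\big)\tag{15}$$

*for every compact interval $I\subset[0,T_{\max})$ of length at most $D/2$. If $\sigma$ is constant, $\rho$ can be taken positive and nonincreasing on $[0,\infty)$.*

**Proof.** For $j\in\mathbb Z$ put

$$\rho_j=\min\Big\{\frac D4,\ \frac{2^{-|j|-j-4}\,\sigma(2^j)}{\Lambda_1(2^{j+1})}\Big\},$$

and choose $\rho\le\rho_j$ on $[2^j,2^{j+1})$. If $\sigma$ is constant, then $\inf_{j\le0}\rho_j>0$, which gives the last assertion.

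Let $J=[\min I-5D/4,\ \max I-3D/4]$. Then $J\subset[t-2D,t]$ for every $t\in I$, so $\operatorname{Var}_JU\le\inf_I\Omega$. Let $N(s)=\operatorname{Var}_{[\min J,s]}U$ and $E_j=\{t\in I:2^j\le\Omega(t)<2^{j+1}\}$. If $E_j$ is nonempty, then, since $N$ is nondecreasing,

$$\int_{E_j}|v|\le\int_I\big(N(t-D+\rho_j)-N(t-D-\rho_j)\big)dt\le2\rho_j\operatorname{Var}_JU\le2^{j+2}\rho_j .$$

Thus $E_j$ contributes at most $2^{-|j|-2}\sigma(\sup_I\Omega)$ to the left side of (15). Sum over $j$, noting that $v=0$ where $\Omega=0$. ∎

**Lemma 5.** *Under Assumptions 1 and 2, there are a nondecreasing $\Lambda_1\ge1$, $\beta_0\in\mathcal{KL}$ and $\chi\in\mathcal K_\infty$ with the following property. If $\int_I\Lambda_1(\Omega)|v|\le a$ for all intervals $I\subset[s,t]$ of length at most $D/2$, then*

$$\Omega(t)\le\beta_0(\Omega(s),t-s)+\chi(a).\tag{16}$$

**Proof.** Apply Lemma 2 to (4) and set $W(\theta)=V(\theta+D,P(\theta))$. By (3), (10) and (12), we can choose $\Lambda_1\ge\Lambda$ and $\alpha\in\mathcal K_\infty$ so that $q_1=\Lambda_1(\Omega)|v|$ satisfies

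$$\dot W\le-W+q_1,\qquad W\le\alpha(\Omega),\qquad |U|\le\alpha(|P|),\qquad|\dot U|\le\alpha(|P|)+q_1 .$$

Hence, for $\theta\in[s,t]$,

$$\alpha_1(|P(\theta)|)\le e^{-(\theta-s)}\alpha(\Omega(s))+\frac{a}{1-e^{-D/2}}.\tag{17}$$

Let $\bar p$ be the supremum of $|P|$ over $[t-2D,t]\cap[s,t]$. If $t\ge s+2D$, then (11) and the bounds on $U$ and $\dot U$ give

$$\Omega(t)\le\bar p+(1+2D)\alpha(\bar p)+6a .$$

If $t<s+2D$, the part of the input window before $s$ adds at most $\Omega(s)$. By forward completeness, $|X(t)|$ is then bounded by a $\mathcal K_\infty$ function of $\Omega(s)+\alpha(\bar p)$. In both cases, (17) yields (16). ∎

**Proof of Theorem 1.** Take $\gamma\ge2$ in Lemma 3, and take $\varepsilon$ so that $C\varepsilon\le\eta$ in (13). While $S\le r_0$, we can write $w=H(X)d+w'$ with $|d|\le\eta$ and $|w'|\le Ce^{-\gamma t}S(0)$. Decrease $r_0$ so that Lemma 2 applies to (6). Then

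$$\dot V\le-V+Ce^{-\gamma t}S(0),\qquad\text{so}\qquad |X(t)|\le\alpha_1^{-1}\big(Ce^{-t}S(0)\big).$$

Together with (14), this gives (7) while $S\le r_0$. Choose $r<r_0$ with $\beta(r,0)<r_0/2$. Then $S$ never reaches $r_0$, which proves (i). For (ii), decrease $r_0$ so that $\mu(r_0)\le\varepsilon/2$.

For (iii), apply the exponential part of Lemma 2 to (4), with a rate $\lambda'\in(\lambda,\lambda^*)$, and take $H=|x|$. Along (6) we have $\dot V\le-(\lambda'-C\eta)V$, so Assumption 3 holds. Along (1), estimate (13) with $\gamma>\lambda^*$ gives

$$\dot V\le-(\lambda'-C\varepsilon)V+Ce^{-\gamma t}S(0).$$

Take $C\varepsilon\le\lambda'-\lambda$ and conclude as before. ∎

**Proof of Theorem 2.** Apply Lemma 4 with $\Lambda_1$ from Lemma 5 and $\sigma(a)=\chi^{-1}(a/2)$. Then

$$\Omega(t)\le\beta_0(\Omega(s),t-s)+\tfrac12\sup\nolimits_{[s,t]}\Omega,\qquad 0\le s\le t<T_{\max}.$$

It follows that $\sup\Omega\le2\beta_0(\Omega(0),0)$, so $T_{\max}=\infty$. Moreover, if $\Omega\le M$ on $[s,\infty)$, then $\Omega\le3M/4$ after a further time depending only on $M$. We have uniform stability, uniform boundedness and uniform attractivity, and these give (9).

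For (ii), let $\varepsilon$ and $r$ be as in Theorem 1. Estimate (7) and the bound $|\dot U|\le CS$, which follows from (3) and (10), give a $\mathcal{KL}$ estimate for $\Omega$ from any time at which $\Omega\le r$. Apply Lemma 4 with the constant $\sigma=\chi^{-1}(r/2)$, and decrease $\rho$ so that $\rho\le\varepsilon$. By (16),

$$\Omega(t)\le\beta_0(\Omega(0),t)+r/2 .$$

So $\Omega$ is uniformly bounded and falls below $r$ within a time depending only on a bound for $\Omega(0)$. This proves (9).

Finally, let $\Omega(0)\le R$ and $|\delta|\le\rho(\beta(R,0)+1)$. Condition (8) holds while $\Omega\le\beta(R,0)+1$, and (9) then prevents $\Omega$ from reaching that level. ∎

## 3 An exact condition for robustness for analytic systems

In this section $m=1$, as in [1]. The feedback is time-invariant, and $f$ and $\kappa$ are real-analytic near the origin. Let $\varphi_t$ be the flow of $F$, and put

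$$h=L_F\kappa,\qquad A=f_x(0,0),\qquad B=f_u(0,0),\qquad A_c=A+B\nabla\kappa(0).$$

We assume that $(A,B)$ is stabilizable, as it is for every plant covered by [1]. We do not assume that $A_c$ is Hurwitz.

Call $D$ *regular* if $(A_c,e^{AD}B)$ is stabilizable. Each bounded interval contains only finitely many other delays. Indeed, for each eigenvalue $s$ of $A_c$ with $\operatorname{Re}s\ge0$, some $n\times n$ minor of $[\,sI-A_c,\ e^{AD}B\,]$ is an entire function of $D$ that is nonzero at $D=0$.

The *nominal state* at a small $p\in\mathbb R^n$ is given by $X(0)=p$ and $U(\theta)=\kappa(\varphi_{\theta+D}p)$ for $\theta\in[-2D,0]$. With $\delta=0$ it produces $X(t)=\varphi_tp$.

**Theorem 3.** *The following are equivalent.*

*(a) For some $\eta>0$, the following ordinary differential equation is RLAS:*

$$\dot x=f\big(x,\kappa(x)+d\,L_F\kappa(x)\big),\qquad|d|\le\eta.\tag{18}$$

*(b) Assumption 3 holds.*

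*(c) The loop (1), (2) has a positive delay margin for every $D>0$.*

*(d) For some regular $D>0$, there are $\varepsilon,r>0$ and $\beta\in\mathcal{KL}$ such that $|X(t)|\le\beta(|X(0)|,t)$ for all nominal states with $|X(0)|\le r$ and all $C^1$ perturbations with $|\delta(t)|+|\dot\delta(t)|\le\varepsilon$.*

Equation (18) results formally from replacing $U(t-\delta)$ by $U-\delta\dot U$ in the delay-free loop. The conclusion of [1, Theorem 1] at a regular delay implies (d). So, in this class, (a) is exactly the hypothesis that should replace exponential stability in that theorem. Robustness to slowly varying perturbations at one regular delay already implies robustness to measurable perturbations at every delay.

We first construct the gauge.

**Lemma 6.** *There is an analytic map $Y$ from a neighborhood of the origin into some $\mathbb R^N$, and an analytic matrix $\mathcal A$, such that $L_FY=\mathcal A(x)Y$ and $H=|Y|$ is a gauge. For each $\tau>0$ there are $c>0$ and finitely many open intervals with the following property. For each small $p$, one of these intervals, $J(p)$, has its $c$-neighborhood in $(0,\tau)$, and*

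$$|h(\varphi_tp)|\ge cH(p)\quad\text{on that neighborhood}.\tag{19}$$

**Proof.** The ring of convergent power series is Noetherian. Hence $L_F^Nh=\sum_{j<N}a_jL_F^jh$ for some $N\ge1$ and some analytic $a_j$. Put $Y=(h,L_Fh,\dots,L_F^{N-1}h)^\top$, and let $\mathcal A$ be the companion matrix of the $a_j$. Then $Y(0)=0$ and (5) holds.

Let $\mathcal A_0=\mathcal A(0)$, and let $y$ be a unit vector. The first component of $e^{\mathcal A_0t}y$ is analytic in $t$. Its derivatives of orders $0,\dots,N-1$ at $t=0$ are the entries of $y$, so it is not identically zero. It is therefore bounded away from zero on some subinterval of $(0,\tau)$, uniformly for nearby unit vectors. The claim follows from compactness of the sphere and from

$$Y(\varphi_tp)=e^{\mathcal A_0t}Y(p)+O(|p|)H(p),\qquad 0\le t\le\tau.\qquad∎$$

On $J(p)$ the nominal input is monotone, so shifting it in time can produce any small input pulse. The predictor forgets such a pulse in finite time. This gives the following discrete system.

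**Lemma 7.** *Suppose that (a) or (d) holds. There is a vector $b$, with $(A_c,b)$ stabilizable, such that the following holds for a suitable $\tau$ and every sufficiently large $T$. There are $c_0>0$ and a map $\Psi(p,v)$, defined for small $p$ and for $v\in C_c^1(J(p))$ with $\|v\|_{C^1}\le c_0H(p)$, such that*

$$\Psi(p,v)=\varphi_Tp+\int_0^Te^{A_c(T-t)}b\,v(t)\,dt+O\big(|p|\,\|v\|_{C^1}\big).\tag{20}$$

*Moreover, for some $\beta\in\mathcal{KL}$, every sequence $p_{k+1}=\Psi(p_k,v_k)$ with $|p_0|$ small satisfies*

$$|p_k|\le\beta(|p_0|,kT).\tag{21}$$

**Proof.** See Appendix D.

After an initial phase in which $H$ decays geometrically, these sequences can track every solution of (6). This is the content of the next lemma.

**Lemma 8.** *If (4) is locally asymptotically stable and the conclusion of Lemma 7 holds, then (6) with $H=|Y|$ is RLAS for small $\eta$.*

**Proof.** See Appendix E.

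**Proof of Theorem 3.** By (5), every gauge satisfies $|h|\le LH$, so (b) implies (a). Theorem 1 shows that (b) implies (c). Regular delays exist, and nominal states satisfy $S(0)\le C|X(0)|$, so (c) implies (d). Each of (a) and (d), with zero perturbation, implies local asymptotic stability of (4). By Lemmas 6–8, each of them implies (b). ∎

## 4 Examples

### 4.1 One delay-free loop with two different delay margins

Consider

$$\text{(I)}\quad\dot x_1=x_2,\quad\dot x_2=-x_1+u,\quad\kappa=-x_2^3,$$

$$\text{(II)}\quad\dot x_1=x_2,\quad\dot x_2=u,\quad\kappa=-x_1-x_2^3 .$$

Both give $\ddot x_1+\dot x_1^3+x_1=0$. This loop is globally asymptotically stable by LaSalle's theorem, but it is not exponentially stable, so [1] covers neither design. The matrix $A_c$ generates a rotation, so every $D$ is regular.

For (I), $h=3x_2^2(x_1+x_2^3)$. Along (18), the function $V=\frac12|x|^2(1+x_1x_2)$ satisfies

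$$\dot V=-\tfrac12(x_1^4+x_2^4)+3d\,x_1x_2^3+O(|x|^6).$$

This is negative definite near the origin, uniformly for $|d|\le1/9$. So (I) has a positive delay margin for every $D$, and Theorem 2(ii) applies.

For (II), the constant $d=-\eta$ gives the unstable linearization $\ddot x_1-\eta\dot x_1+x_1=0$. So (II) has no positive delay margin for any $D$, even for slowly varying perturbations. In particular, $\rho(0)>0$ cannot be required in Theorem 2(i).

### 4.2 Finite escape of the controller

One might hope to replace (8) by a constant bound, or by a bound depending only on $X$ as in [1]. One might also hope to replace $\Omega$ by $S$. All three are impossible. Consider the scalar system

$$f(x,u)=-x+u^2(x-u),\qquad\kappa(x)=x .$$

The plant is affine in $x$, hence forward complete. The delay-free loop is $\dot x=-x$.

**Proposition 1.** *Let $D>0$.*

*(i) Let $\delta$ be a constant with $0<|\delta|\le D/4$, and let $x_0\in\mathbb R$ and $\nu>0$. There is a Lipschitz initial input, with no jump at $0$, for which $U$ escapes to infinity in finite time while $X(0)=x_0$ and $|X(t)-x_0|\le\nu$.*

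*(ii) There is $R$ such that, for every $\varepsilon>0$, finite escape occurs for some $|\delta(t)|\le\varepsilon$ and some initial state with $S(0)\le R$.*

**Proof.** Here $U=P$, and differentiating (2) gives

$$\dot U=-U+g(t)\exp\int_{t-D}^t(U^2-1)\,d\theta,$$

$$g(t)=f(X(t),U(t-D-\delta(t)))-f(X(t),U(t-D)).$$

On $[0,D/4]$, the functions $X$ and $g$ do not depend on the values of $U$ in $(-D/2,\infty)$. Suppose that, for some $g_0>0$ and $0<\tau\le\min\{1,D/4\}$,

$$\int_Ig\ge g_0|I|^3\quad\text{for all intervals }I\subset[0,\tau].\tag{22}$$

Put $N=g_0\exp\big(\int_{-D/2}^0U^2-D\big)$. We claim that $U$ escapes by time $\tau$ if $N$ exceeds a constant depending only on $\tau$.

Suppose instead that the solution exists on $[0,\tau]$. Then $y=e^tU$ is nondecreasing there. If $|y|\ge k$ on $[s,s+\ell]$ and $s+2\ell\le\tau$, then

$$y(s+2\ell)-y(s+\ell)\ge N\ell^3e^{\ell k^2/9}.\tag{23}$$

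If $y(\tau/2)<0$, take $k=-y(\tau/4)$, $s=0$ and $\ell=\tau/4$. This gives $k>N(\tau/4)^3e^{\tau k^2/36}$, which is impossible for large $N$. So $y(\tau/2)\ge0$, and (23) with $k=0$ gives $y(3\tau/4)\ge1$ for large $N$.

Let $t_j=\tau-2^{-j}\tau/4$ and $\ell_j=2^{-j}\tau/16$. If $y(t_j)\ge2^j$, then (23) gives

$$y(t_{j+1})\ge N\ell_j^3\exp(2^j\tau/144)\ge2^{j+1},$$

provided $N$ exceeds a constant independent of $j$. So $y$ is unbounded on $[0,\tau]$. This contradiction proves the claim.

For (i), note that $f(x_0,\cdot)$ is not constant. Choose $U$ affine on $[-2D,-D/2]$ with $g(0)>0$. For small $\tau$, (22) holds and $|X-x_0|\le\nu$ on $[0,\tau]$. Extend $U$ to a Lipschitz function with $\int_{-D/2}^{-D/4}U^2$ large.

To remove the jump at $0$, interpolate linearly to a value $u_0$ on a short interval $[-\ell,0]$. For small $\ell$, the continuous map $u_0\mapsto P(0)$ sends the closed interval of radius $1$ around the original value of $P(0)$ into itself. Take $u_0$ to be a fixed point.

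For (ii), we may assume $\varepsilon\le\tau=\min\{1,D/4\}$. Take $X(0)=0$ and $U(\theta)=-\cos^2(\pi(\theta+D)/\varepsilon)$ on $[-2D,-D/2]$. Let $t-\delta(t)$ be a multiple of $\varepsilon$ nearest to $t$. On $[0,\tau]$ the plant receives the input $-1$, so $X(t)=t$ and $g(t)\ge\sin^2(\pi t/\varepsilon)$. Hence (22) holds with $g_0=1/4$. On $(-D/2,0)$ take $U$ equal to a large constant depending only on $D$. Then $U$ escapes, and $S(0)$ is bounded independently of $\varepsilon$. ∎

### 4.3 A plant whose linearization is not stabilizable

Let $\kappa=x_1$ and

$$f(x,u)=(-x_2,x_1)^\top-(u-x_1-|x|^2x_2)^2\,x .$$

Then $h=-x_2(1+|x|^4x_1x_2)$. With $d=-|x|^2/(1+|x|^4x_1x_2)$, equation (18) is a pure rotation. So (a) of Theorem 3 fails.

Nevertheless (c) holds. For every input, $|X|$ is nonincreasing and the polar angle $\vartheta$ of $X$ advances at unit speed. Hence $|U(t)|\le|X(t)|$ for $t\ge0$, which gives stability.

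Fix $a\in(0,1)$ and $t\ge2D$. Suppose that $a\le|X|\le1$ on $[t-2D,t+2\pi]$, and that $|X|$ drops by at most $a^5/48$ on this interval. Put $r=|X(t-2D)|$. On $[t,t+2\pi]$ the applied input is at most $r$, while $X_1+|X|^2X_2$ is within $a^5/12$ of $r\cos\vartheta+r^3\sin\vartheta$. The amplitude of the last function is at least $r+r^5/3$. It therefore exceeds $r+a^5/6$ for a time bounded below in terms of $a$, and during that time

$$\frac{d}{dt}|X|\le-a\,(a^5/12)^2 .$$

So $|X|$ drops by a fixed positive amount on every such interval until it falls below $a$. This proves uniform attractivity. Thus stabilizability cannot be dropped from Theorem 3.

## 5 Conclusions

Under the hypotheses of the nominal design, predictor feedback is globally robust to delay perturbations of arbitrary rate. In general the admissible amplitude must depend on the actuator state, including its variation. For analytic single-input systems with stabilizable linearization, equation (18) decides whether a positive delay margin exists.

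We have not computed the largest margin. At the isolated delays that are not regular, and outside the class of Section 3, Assumption 3 is proved only to be sufficient.

## Appendix A. Proof of Lemma 1

For a forward complete locally Lipschitz system, the states reachable in bounded time from a bounded set with uniformly bounded inputs form a bounded set [11, Proposition 5.1]. By Gronwall's inequality, solutions of $\dot p=f(p,u)$ on $[0,2D]$ are therefore Lipschitz in $p(0)$ and in $u\in L^1$. The constants depend only on a bound for $|p(0)|+\sup|u|$. When this bound is small, the same is true without forward completeness. Comparison with the zero solution gives the first inequality in (10).

Suppose the solution is known up to time $t_1$. Then (1) determines $X$ on $[t_1,t_1+3D/4]$, and (2) reads

$$U(t)=\kappa\big(t+D,\ \psi(t,t_1,\psi(t_1,t-D,X(t)))\big).$$

The innermost $\psi$ is a known continuous function of $t$, bounded in terms of $S(t_1)$. The right side is a contraction on a ball of $C([t_1,t_1+\ell])$, where $\ell>0$ depends only on a bound for $S(t_1)$. This gives existence, uniqueness and continuation.

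Put $Q_\theta(s)=\psi(\theta,s-D,X(s))$. The points $X(s+\ell)$ and $\psi(s+\ell-D,s-D,X(s))$ are reached from the same state with inputs that differ by $v$. Hence, for $0<\ell\le D/2$ and $s+\ell-D\le\theta\le s$,

$$|Q_\theta(s+\ell)-Q_\theta(s)|\le\Lambda(S(s))\int_s^{s+\ell}|v|.\tag{24}$$

All input values involved here lie in the window $[s-2D,s]$.

Since $Q_{t-D}(t-D)=P(t-D)$ and $Q_{t-D}(t)=X(t)$, integrating (24) gives (11). Next, $Q_t(t)=P(t)$ and $P(t+\ell)=\psi(t+\ell,t,Q_t(t+\ell))$. So (24) shows that $P$ is locally Lipschitz and that $|\dot P-f(P,U)|\le q$. By (2), $f(P,U)=F(t+D,P)$, which proves (10). By (3), $U$ is locally Lipschitz. ∎

## Appendix B. Proof of Lemma 2

Define

$$V_k(t,x)=\sup_{s\ge0,\ d(\cdot)}e^{s}\max\{0,\ |x(t+s)|-1/k\},$$

where $x(\cdot)$ starts from $x$ at time $t$. For $x$ in a bounded set, contained in the stability neighborhood in the local case, only a bounded range of $s$ contributes. By Gronwall's inequality, $V_k$ is Lipschitz in $(t,x)$ on that set, uniformly in $t$. Also, $e^tV_k$ is nonincreasing along solutions.

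Let $L_k$ be a Lipschitz constant of $V_k$ for $|x|\le k$, or on the stability neighborhood in the local case. Put

$$V=\sum_{k\ge1}\frac{2^{-k}V_k}{1+L_k},\qquad\alpha_1(a)=\sum_{k\ge1}\frac{2^{-k}\max\{0,a-1/k\}}{1+L_k}.$$

These functions have the stated bounds and regularity. To obtain (12), compare the perturbed trajectory, at a point of differentiability, with the unperturbed solution through the same point under the constant disturbance $d(t)$.

In the exponential case use $V=\sup_{s\ge0,\,d}e^{\lambda s}|x(t+s)|$. Since $\lambda<\lambda^*$, again only a bounded range of $s$ contributes. ∎

## Appendix C. Proof of Lemma 3

Take $r_0$ small enough for Lemma 1 and (5) to apply. From (1) and (2),

$$\sup_{[0,s]}S\le CS(0)+C\int_0^s\sup_{[0,\theta]}S\,d\theta .$$

So $S\le CS(0)$ up to time $2D$. This proves (13) and (14) for $t\le2D$.

Let $t>2D$, let $\gamma\ge L+1$ with $L$ as in (5), and put

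$$z=\sup_{0\le s\le t}e^{-\gamma(t-s)}|v(s)| .$$

Compare $P$ with the solution of (4) through the same point. By (5) and (10),

$$|\dot U(\theta)|+\Big|\frac d{d\theta}H(P(\theta))\Big|\le LH(P(\theta))+C|v(\theta)|.\tag{25}$$

Gronwall's inequality, applied backward from $t$, gives for $0\le\theta\le t$

$$e^{-\gamma(t-\theta)}H(P(\theta))\le H(P(t))+Cz\int_\theta^te^{(L-\gamma)(s-\theta)}ds\le H(P(t))+Cz .$$

For $2D\le s\le t$ we therefore have

$$|v(s)|\le\int_{s-D-\varepsilon}^{s-D+\varepsilon}|\dot U|\le C\varepsilon\,e^{\gamma(t-s+2D)}\big(H(P(t))+z\big).$$

For $s\le2D$ we have $|v(s)|\le CS(0)$. Hence

$$z\le C\varepsilon\big(H(P(t))+z\big)+Ce^{-\gamma t}S(0).\tag{26}$$

By (11), $|X(t)-P(t-D)|\le Cz$. Integrating (25) and (10) forward over $[t-D,t]$ then gives

$$H(P(t))\le C\big(H(X(t))+z\big),\qquad|P(t)|\le C\big(|X(t)|+z\big).$$

Substitute the first inequality in (26). For small $\varepsilon_0$ we obtain

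$$z\le C\varepsilon H(X(t))+Ce^{-\gamma t}S(0).$$

Since $w(t)=v(t)+\kappa(t,P(t-D))-\kappa(t,X(t))$, we have $|w(t)|\le Cz$. This proves (13). Estimate (14) follows from $|U|\le C|P|$ and $H(x)\le C|x|$. ∎

## Appendix D. Proof of Lemma 7

If $H(p)=0$, then $v=0$ and we use no perturbation. Assume below that $H(p)>0$.

*Case (a).* Take $\tau=1$, $T\ge1$ and $b=B$. Let $\Psi(p,v)=x(T)$, where $\dot x=f(x,\kappa(x)+v)$ and $x(0)=p$. Then $|x(t)-\varphi_tp|\le C\|v\|_{C^1}$, and the variation of constants formula gives (20).

For small $c_0$, (19) implies $|h(x(t))|\ge cH(p)/2$ on $J(p)$. Set $d=v/h(x)$ on $J(p)$ and $d=0$ elsewhere. Then $|d|\le2c_0/c\le\eta$ for small $c_0$, so $x$ solves (18). Concatenating such pieces gives (21).

*Case (d).* Take $\tau=D/2$ and $T\ge3D$, and start from the nominal state at $p$. Put $u(t)=\kappa(\varphi_tp)$, so that $U(t-D)=u(t)$ for $t\le D$. On the $c$-neighborhood of $J(p)$ we have $|u'|\ge cH(p)$ and $|u''|\le CH(p)$. For small $c_0$, the equation

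$$u(t-\delta(t))=u(t)+v(t)$$

therefore has a $C^1$ solution $\delta$ with the same support as $v$ and with $|\delta|\le c_0/c$. Differentiation gives

$$\dot\delta=\frac{u'(t-\delta)-u'(t)-\dot v}{u'(t-\delta)} .$$

So $|\delta|+|\dot\delta|\le Cc_0\le\varepsilon$ for small $c_0$. This perturbation produces exactly the error signal $v$ of Section 2.

After time $\tau$ we have $v=0$. By Lemma 1, $\dot P=F(P)$ and $X(t+D)=P(t)$ from then on. Hence the state at time $T$ is the nominal state at

$$\Psi(p,v):=X(T)=P(T-D).$$

The perturbations can therefore be concatenated, and (d) gives (21).

All signals on $[0,T]$ are $O(|p|)$. Differentiating (2) gives

$$\dot P=F(P)+\partial_x\psi(t,t-D,X)\big[f(X,U(t-D)+v)-f(X,U(t-D))\big].$$

Thus $\dot P=F(P)+e^{AD}Bv+O(|p||v|)$, with $P(0)=\varphi_Dp$. This yields (20) with $b=e^{-A_cD}e^{AD}B$. The pair $(A_c,b)$ is stabilizable because $D$ is regular. ∎

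## Appendix E. Proof of Lemma 8

*Choice of $T$.* Let $\Pi_s$ be the spectral projection of $A_c$ for the open left half-plane, and let $\Pi_u$ be the complementary projection. Split $y=y^s+y^u$ in the same way for $\mathcal A_0$. Choose $T\ge1$ so large that Lemma 7 applies and

$$|e^{A_cT}\Pi_s|\le\tfrac18,\qquad|e^{\mathcal A_0T}y^s|\le\tfrac18|y^s| .$$

On the subspace of vectors $y^u$, the matrix $e^{-\mathcal A_0T}$ has spectral radius at most $1$. So there is a norm with $|e^{\mathcal A_0T}y^u|_*\ge\frac34|y^u|_*$. Put $\|y\|=\max\{|y^s|,|y^u|_*\}$.

For each interval $J$ of Lemma 6, the integral in (20) maps $C_c^1(J)$ onto the controllable subspace of $(A_c,b)$. By stabilizability, this subspace contains the range of $\Pi_u$. So there is a linear map $\mathcal G_J:\mathbb R^n\to C_c^1(J)$ with

$$\int_0^Te^{A_c(T-t)}b\,(\mathcal G_J\xi)(t)\,dt=-e^{A_cT}\Pi_u\xi.\tag{27}$$

*An invariant cone.* Let $x$ solve (6), and put $x_k=x(kT)$ and $y_k=Y(x_k)$. We argue as long as $|x_k|\le r$, where $r$ is small. On $[kT,(k+1)T]$ we have $|x|\le C|x_k|$ and $\dot Y=\mathcal A_0Y+O(r+\eta)|Y|$. Hence, for small $r$ and $\eta$,

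$$\|y_{k+1}-e^{\mathcal A_0T}y_k\|\le\tfrac18\|y_k\|,\qquad|x_{k+1}-\varphi_Tx_k|\le C\eta\|y_k\|.\tag{28}$$

In particular, $|y_{k+1}^s|\le\frac14\|y_k\|$. Let $\mathcal C=\{y:|y^s|\le|y^u|_*\}$. There are two consequences.

- If $y_k\in\mathcal C$, then $|y^u_{k+1}|_*\ge\frac58\|y_k\|$. So $y_{k+1}\in\mathcal C$ and $\|y_{k+1}\|\ge\frac12\|y_k\|$.
- If $y_{k+1}\notin\mathcal C$, then $\|y_{k+1}\|\le\frac14\|y_k\|$.

Let $k_0\le\infty$ be the first index with $y_k\in\mathcal C$.

*Before $k_0$.* For $k<k_0$ we have $\|y_k\|\le C4^{-k}|x_0|$. Let $V$ be given by Lemma 2 for (4). By (28),

$$V(x_{k+1})\le\tfrac12V(x_k)+C4^{-k}|x_0| .$$

Therefore

$$|x_k|\le\alpha_1^{-1}\big(C2^{-k}|x_0|\big),\qquad k\le k_0.\tag{29}$$

*After $k_0$.* Suppose $k_0<\infty$. Define

$$p_{k_0}=x_{k_0},\qquad\xi_k=p_k-x_k,\qquad v_k=\mathcal G_{J(p_k)}\xi_k,\qquad p_{k+1}=\Psi(p_k,v_k).$$

Fix $\nu>0$ so small that $|\xi_k|\le\nu\|y_k\|$ implies

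$$|\xi_k|\le\tfrac12|x_k|,\qquad H(p_k)\ge\tfrac12H(x_k),\qquad\|v_k\|_{C^1}\le c_0H(p_k).$$

This is possible because $Y$ is Lipschitz, $Y(0)=0$, and there are finitely many maps $\mathcal G_J$. The last inequality makes $p_{k+1}$ well defined.

We show by induction that $|\xi_k|\le\nu\|y_k\|$. It holds at $k_0$. If it holds at $k$, then (20), (27) and (28) give

$$\xi_{k+1}=e^{A_cT}\Pi_s\xi_k+O(r)|\xi_k|+O(\eta)\|y_k\| .$$

For small $r$ and $\eta$ it follows that

$$|\xi_{k+1}|\le\big(\tfrac14\nu+C\eta\big)\|y_k\|\le\tfrac12\nu\|y_k\|\le\nu\|y_{k+1}\| .$$

This completes the induction. Thus $|x_k|\le2|p_k|$, and (21) and (29) give

$$|x_k|\le2\beta\Big(\alpha_1^{-1}\big(C2^{-k_0}|x_0|\big),\ (k-k_0)T\Big),\qquad k\ge k_0.\tag{30}$$

One of $k_0$ and $k-k_0$ is at least $k/2$. So (29) and (30) are dominated by a single $\mathcal{KL}$ function of $(|x_0|,k)$ that does not depend on $k_0$. For small $|x_0|$, this bound keeps $|x_k|\le r$ at every step. Since $|x(t)|\le C|x_k|$ between sampling times, (6) is RLAS. ∎
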